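# Stable polarisation of D-particles in a curved space-time in the presence of a form field

Claude

*Autonomous unpublished manuscript*

## Abstract

At low energy, $N$ D-particles in a tidal field and a constant form flux $f$ are governed by a quartic matrix potential with a mass matrix $M$. We determine when this potential has a stable non-commuting solution. For every $N\ge2$ and every real symmetric $3\times3$ matrix $M$, of any signature, the answer is given by an explicit critical flux $f_c(M)$ that does not depend on $N$. No ansatz is imposed on the matrices. We also find the exact domain in which the fuzzy ellipsoid is stable. Above a second explicit flux we show that every stable solution is made of fuzzy ellipsoids, and that there is exactly one such solution when $M$ has a negative eigenvalue.

## Contents

1. D-particles in curved space-time and in a form field
2. Stability of the fuzzy ellipsoid
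3. The critical flux
4. The stable states of D-particles

# Chapter 1. D-particles in curved space-time and in a form field

The first section of this chapter fixes the potential. The second reviews the known solutions, and the third describes what is new.

## 1.1 The potential

In the frame of the freely falling centre of mass, the non-abelian Born–Infeld and Chern–Simons actions give at lowest order [1, 2, 3]

$$V=\operatorname{tr}\Big(-\tfrac14[\Phi_a,\Phi_b]^2+if\,\Phi_1[\Phi_2,\Phi_3]+\tfrac12M_{ab}\Phi_a\Phi_b\Big).\tag{1.1}$$

Here $\Phi_1,\Phi_2,\Phi_3$ are traceless Hermitian $N\times N$ matrices, $N\ge2$. The matrix $M$ contains the tidal part of the Riemann tensor and the gradient of the one-form field strength. In the notation of [1], our $M$ is twice the matrix used there and $f=6\tilde N$. After a rotation, and $\Phi\to-\Phi$ if necessary,

$$M=\operatorname{diag}(m_1,m_2,m_3),\qquad m_1\ge m_2\ge m_3,\qquad f\ge0 .$$

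The masses may be negative. All our statements concern the classical potential (1.1).

Put $X_k=-i\Phi_k\in\mathfrak{su}(N)$ and $\langle A,A'\rangle=-\operatorname{tr}AA'$. From now on $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and a bare $\sum$ runs over the three such permutations. For a triple $A$ define

$$B(A)_k=[A_i,A_j],\qquad (CA)_k=[X_i,A_j]-[X_j,A_i].$$

The operator $C$ is symmetric. Write

$$B=B(X),\qquad n_k=\|X_k\|^2,\qquad b_k=\|B_k\|^2,\qquad v=\langle X_k,B_k\rangle ,$$

where $v$ is the same for each $k$. Then

$$V=\tfrac12\sum b_k-fv+\tfrac12\sum m_kn_k .\tag{1.2}$$

A configuration is *static* if $CB-fB+MX=0$. The second variation of $V$ is

$$Q(A)=\|CA\|^2+2\langle B,B(A)\rangle-f\langle A,CA\rangle+\langle A,MA\rangle .\tag{1.3}$$

A static configuration is *stable* if $Q\ge0$. Every local minimum is stable, and an unstable configuration has an exponentially growing mode. A configuration is *polarised* if $B\ne0$.

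## 1.2 The fuzzy sphere and the fuzzy ellipsoid

Let $[T_i,T_j]=T_k$ be an $N$-dimensional representation of $\mathfrak{su}(2)$, and let $\lambda_1,\lambda_2,\lambda_3>0$. The fuzzy ellipsoid is

$$X_k=a_kT_k,\qquad a_k=\sqrt{\lambda_i\lambda_j}.\tag{1.4}$$

It satisfies $B_k=\lambda_kX_k$. For $T\neq0$ it is static exactly when

$$m_k=\lambda_k(f-\lambda_i-\lambda_j)=\lambda_k(\lambda_k-s),\qquad s=\lambda_1+\lambda_2+\lambda_3-f .\tag{1.5}$$

The case $M=0$ is Myers' fuzzy sphere [2], whose fluctuations were studied in [5]. Sahakian [3] derived the equation for the structure constants and solved it in two cases, $f=0$ and $M$ proportional to the identity. In [4] he showed that the isotropic solutions with $f=0$ are unstable, and that the five tachyons of the irreducible sphere all have spin one.

Exirifard [1] presents the ellipsoid with $f=0$ and argues from its negative energy that the D-particles relax into it. He also presents a fuzzy hyperboloid. That solution requires $[\Phi_2,\Phi_3]=i\theta$, so it has no finite-$N$ realisation.

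The closest result obtained without an ansatz is due to Phan [6]. For the polarised IKKT model, which has $M=\frac{3}{32}f^2\,\mathbb 1$, he proves that every local minimum is a representation of $\mathfrak{su}(2)$.

## 1.3 The problem treated here

We allow arbitrary $M$ and arbitrary matrices. The answer is expressed through

$$F(t)=t+\frac12\sum_{k=1,2}\sqrt{\Big(t-\frac{m_3}{t}\Big)^2+4m_k},\qquad f_c(M)=\inf_{t>0}F(t).\tag{1.6}$$

Chapter 2 finds exactly which fuzzy ellipsoids are stable. Chapter 3 contains the main result: **a stable polarised configuration exists if and only if $F(t)\le f$ for some $t>0$.** Chapter 4 classifies the stable configurations above a second explicit flux $f_1(M)$. To our knowledge these three results are new for anisotropic $M$. In some cases the classification leaves an interval $f_c\le f<f_1$ undecided, as described in Section 4.5.

The other six transverse matrices may be included if they carry no flux and have a decoupled positive definite mass matrix. Pairing their equations of motion with the matrices themselves shows that they vanish, and they add a positive term to $Q$.

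# Chapter 2. Stability of the fuzzy ellipsoid

We first derive necessary conditions for the stability of any static configuration. We then show that for the irreducible ellipsoid the first of these conditions is sufficient.

## 2.1 Linear deformations of a static configuration

Let $X$ be static. Under $X_k\to t_kX_k$ the potential becomes

$$\tfrac12\sum b_kt_i^2t_j^2-fv\,t_1t_2t_3+\tfrac12\sum m_kn_kt_k^2 .$$

Stationarity at $t_k=1$ gives

$$m_kn_k=fv-b_i-b_j .\tag{2.1}$$

By (2.1), the Hessian in the $t_k$ has diagonal entries $fv$ and off-diagonal entries $2b_k-fv$. If $X$ is stable, its $2\times2$ minors give $0\le b_k\le fv$. If $X$ is also polarised, then $f>0$ and $v>0$, and hence all $b_k$ and $n_k$ are positive. In particular, no polarised solution with $f=0$ is stable. This includes all the ellipsoids of [1].

For $\lambda_k>0$, let $q(\lambda)$ be the symmetric matrix with $q_{kk}=f$ and $q_{ij}=2\lambda_k-f$. With $s=\sum\lambda_k-f$, its determinant is $4(4\lambda_1\lambda_2\lambda_3-fs^2)$. So $q(\lambda)\ge0$ exactly on the set

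$$\mathcal E_f=\{\lambda:\ 0<\lambda_k\le f,\quad fs^2\le4\lambda_1\lambda_2\lambda_3\}.\tag{2.2}$$

The Hessian above is $v\,q(b/v)$. Every stable polarised configuration therefore satisfies

$$(b_1,b_2,b_3)/v\in\mathcal E_f .\tag{2.3}$$

Next take the shear $A_i=xX_j$, $A_j=yX_i$, $A_k=0$. From (1.3),

$$Q(A)=x^2(b_i+m_in_j)+y^2(b_j+m_jn_i)+2xy\,(fv-b_k).$$

By (2.1), $b_i+m_jn_j=b_j+m_in_i=fv-b_k$. The determinant of this form is thus $(m_i-m_j)(b_jn_j-b_in_i)$. Define $c_k=v^2/(b_kn_k)$, which lies in $(0,1]$ by the Cauchy–Schwarz inequality. Stability gives

$$(m_i-m_j)(c_i-c_j)\ge0 .\tag{2.4}$$

## 2.2 Completing the square

Let $\lambda$ be a positive solution of (1.5) and $\Lambda=\operatorname{diag}(\lambda_k)$. For arbitrary $X$ put

$$W=B-\Lambda X,\qquad H=C-\Lambda,\qquad U=v-\tfrac12\sum\lambda_kn_k .$$

Then $W$ is the gradient of $U$ and $H$ is its Hessian. Expanding the square and using (1.5),

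$$V=\tfrac12\|W\|^2+sU .\tag{2.5}$$

The gradient of $V$ is therefore $(H+s)W$, and $Q(A)=\langle A,LA\rangle$ with

$$(LA)_k=\big(H(H+s)A\big)_k+[A_i,W_j]-[A_j,W_i].\tag{2.6}$$

At the ellipsoid $W=0$. So the ellipsoid is stable exactly when $H$ has no eigenvalue strictly between $0$ and $-s$.

## 2.3 Fluctuations of every spin

Let $C_0$ be the operator $C$ built from $T$ instead of $X$. At the ellipsoid,

$$H=\Lambda^{1/2}(C_0-1)\Lambda^{1/2},\qquad H+s=\Lambda^{1/2}G\Lambda^{1/2},\tag{2.7}$$

where $G=C_0-1+\operatorname{diag}(\gamma_k)$ and $\gamma_k=s/\lambda_k$.

The operator $H$ is the curl of a left-invariant metric on $SU(2)$. Henkel and Lauret [7] compare it with the round curl to find its smallest non-zero eigenvalue in absolute value, which occurs at spin zero. Spin zero is absent for the irreducible ellipsoid, and we need the gap of the other spins on each side of zero.

Complexify $\mathfrak{su}(N)$ and decompose it into multiplets of spin $\ell$ under $T$. For irreducible $T$, each of $\ell=1,\dots,N-1$ occurs once. On triples of spin $\ell$, $C_0$ is minus the usual spin-orbit operator. Its eigenvalues are $\ell+1$, $1$ and $-\ell$, on total spin $\ell-1$, $\ell$ and $\ell+1$ respectively.

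By Sylvester's law of inertia, for $\ell\ge1$ the operator $H$ has $2\ell-1$ positive, $2\ell+1$ zero and $2\ell+3$ negative eigenvalues. For $\ell<1$ it has no positive eigenvalue and $2\ell+3$ negative ones. By the min–max principle, stability follows if

- for $s<0$, $G\ge0$ on some subspace of dimension $2\ell-1$;
- for $s>0$, $G\le0$ on some subspace of dimension $2\ell+3$.

For $s=0$ we have $L=H^2\ge0$.

We build these subspaces by rescaling eigenspaces of $C_0$. For $C_0A=\zeta A$ put $\omega_k=\|A_k\|^2$ and $\tau_i=\operatorname{Re}\langle A_k,[T_i,A_j]\rangle$. Then $\tau_i+\tau_j=\zeta\omega_k$, so $2\tau_k=\zeta(\omega_i+\omega_j-\omega_k)$. For real weights $w_k$ and $A'_k=w_kA_k$,

$$\langle A',GA'\rangle=2\sum w_iw_j\tau_k+\sum(\gamma_k-1)w_k^2\omega_k .\tag{2.8}$$

The form $\omega_k$ is diagonal in the basis of definite total angular momentum $\mathsf m$ about axis $k$. Its eigenvalues are the squared Clebsch–Gordan coefficients

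$$\frac{\ell^2-\mathsf m^2}{\ell(2\ell+1)}\ \text{ on total spin }\ell-1,\qquad\frac{(\ell+1)^2-\mathsf m^2}{(\ell+1)(2\ell+1)}\ \text{ on total spin }\ell+1 .$$

Their upper bounds at $\mathsf m=0$ give

$$\ell(\omega_i+\omega_j)\ge(\ell+1)\omega_k\quad\text{on total spin }\ell-1,\tag{2.9}$$

$$(\ell+1)(\omega_i+\omega_j)\ge\ell\,\omega_k\quad\text{on total spin }\ell+1.\tag{2.10}$$

Now assume $\lambda\in\mathcal E_f$, and label the axes so that $\lambda_1\ge\lambda_2\ge\lambda_3$.

**The case $s<0$.** Put $\theta_k=\lambda_k/(2\lambda_k-s)$. Then

$$\sum\theta_k-1=\frac{4\lambda_1\lambda_2\lambda_3-fs^2}{\prod_k(2\lambda_k-s)}\ge0 .$$

Take $w_k=\theta_k/(\theta_1+\theta_2+\theta_3)$. These weights sum to one, and $\gamma_k-1=1-1/\theta_k\ge1-1/w_k$. On total spin $\ell-1$, equations (2.8) and (2.9) give

$$\langle A',GA'\rangle\ge\sum w_iw_j(2\tau_k-\omega_i-\omega_j)=\sum w_iw_j\big(\ell(\omega_i+\omega_j)-(\ell+1)\omega_k\big)\ge0 .$$

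This settles every spin.

**The case $s>0$, $\ell\ge2$.** From $\lambda_1\le f$ and (2.2) we get $s^2\le4\lambda_2\lambda_3$. With $\gamma=\gamma_2$ this gives $\gamma_1\le\gamma\le2$ and $\gamma_3\le4/\gamma$. Take $w=(1,1,\rho)$ with $\rho=\gamma/(4-\gamma)$, so that $(\gamma_3-1)\rho^2\le\rho$. On total spin $\ell+1$,

$$\langle A',GA'\rangle\le-(\ell+1-\gamma)(\omega_1+\omega_2)+\big(\ell-(2\ell-1)\rho\big)\omega_3 .$$

By (2.10) and $\rho\ge\gamma/4$, the right side is at most

$$\gamma\Big(\frac{\ell}{\ell+1}-\frac{2\ell-1}{4}\Big)\omega_3\le0 .$$

**The case $s>0$, $\ell=1$.** Write $A_a=\sum_bS_{ab}T_b$. Then $C_0S=(\operatorname{tr}S)\mathbb 1-S^{\mathsf T}$, so the diagonal part of $S$ and the three pairs $(S_{ij},S_{ji})$ decouple. Diagonal $S$ are the rescalings of Section 2.1, on which $Q\ge0$ because $q(\lambda)\ge0$. On each pair, $H$ has eigenvalues $0$ and $-(\lambda_i+\lambda_j)$. So $L$ has eigenvalues $0$ and $(\lambda_i+\lambda_j)(f-\lambda_k)\ge0$.

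Thus $\lambda\in\mathcal E_f$ is sufficient for irreducible $T$. It is necessary by (2.3), since $b_k=\lambda_kv$.

If $q(\lambda)>0$, the argument also applies with the same $\lambda$ and any nearby value of $s$. Hence $L$ is positive outside $\ker H$. This kernel has dimension $N^2-1$, so it is the tangent space of the conjugation orbit.

Finally, let $M>0$ and let $T$ be reducible. The case $s\le0$ was settled for all spins. If $s>0$, then (1.5) gives $\gamma_k<1$, so $G\le C_0\le0$ on total spin $\ell+1$ for every $\ell$. We have proved the following.

> **Result 1.** For every $N\ge2$, the static irreducible fuzzy ellipsoid (1.4) is stable if and only if $\lambda\in\mathcal E_f$. If $q(\lambda)>0$, it is a strict local minimum modulo conjugation. If $M>0$ and $\lambda\in\mathcal E_f$, then (1.4) is stable for every representation $T$.

# Chapter 3. The critical flux

We now fix $M$ and find the fluxes at which a stable ellipsoid exists. We then show that no other polarised configuration is stable at a smaller flux.

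## 3.1 The ellipsoids of a given background

On $\mathcal E_f$, equation (1.5) gives

$$m_i-m_j=(\lambda_i-\lambda_j)(f-\lambda_k).\tag{3.1}$$

If $\lambda_k=f$, then $s=\lambda_i+\lambda_j$ and (2.2) forces $\lambda_i=\lambda_j$. So $m_i-m_j$ always has the sign of $\lambda_i-\lambda_j$, and $\lambda_1\ge\lambda_2\ge\lambda_3$.

Since $\lambda_1\le f$, we have $s\le\lambda_2+\lambda_3\le2\lambda_2$. Therefore every solution of (1.5) in $\mathcal E_f$ has the form

$$\lambda_3=t,\qquad s=t-\frac{m_3}{t},\qquad\lambda_k=\tfrac12\Big(s+\sqrt{s^2+4m_k}\Big)\quad(k=1,2),\tag{3.2}$$

and $f=F(t)$.

Conversely, take any $t>0$. We have

$$s^2+4m_k=(t+m_3/t)^2+4(m_k-m_3)\ge(2t-s)^2 .\tag{3.3}$$

So (3.2) is real and $\lambda_1\ge\lambda_2\ge\max(t,s-t)$. It is a positive solution of (1.5) with $f=F(t)$, and it satisfies $\lambda_k\le f$.

The function $|t+m_3/t|$ is convex in $\log t$. By (3.3), $F$ is therefore strictly convex in $\log t$. If $m_3\ne0$, it tends to infinity at both ends and has a unique minimum point $t_c$. If $m_3=0$, it increases from the unattained infimum $\sqrt{m_1}+\sqrt{m_2}$, and we put $t_c=0$.

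Write $\mu_k=2\lambda_k-s$. Where $\mu_2>0$, differentiation gives

$$F'(t)=1+\frac{s\mu_3}{2t}\Big(\frac1{\mu_1}+\frac1{\mu_2}\Big).$$

Substituting $2\lambda_k=\mu_k+s$ and $2f=\mu_1+\mu_2+\mu_3+s$, we find

$$4\lambda_1\lambda_2\lambda_3-fs^2=t\,\mu_1\mu_2\,F'(t).\tag{3.4}$$

The only point with $\mu_2=0$ has $m_2=m_3=-t^2$. There the left side of (3.4) vanishes. Also $F$ decreases before this point and increases after it, so $t=t_c$.

In all cases, then, (3.2) lies in $\mathcal E_f$ exactly when $t\ge t_c$, and $q>0$ when $t>t_c$. So if $F(t)\le f$ for some $t$, there is exactly one solution of (1.5) in $\mathcal E_f$. It is given by the largest root of $F(t)=f$.

## 3.2 Absence of stable polarisation below the critical flux

Let $X$ be any stable polarised configuration. Define

$$\tilde\lambda_k=b_k/v,\qquad\tilde s=\sum\tilde\lambda_k-f,\qquad\tilde m_k=\tilde\lambda_k(\tilde\lambda_k-\tilde s).$$

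By (2.3), $\tilde\lambda\in\mathcal E_f$. Equation (2.1) reads

$$m_k=c_k\tilde m_k .\tag{3.5}$$

So $X$ determines a stable ellipsoid of another background $\tilde M$ with the same flux. By (2.4), after relabelling axes of equal mass,

$$1\ge c_1\ge c_2\ge c_3>0 .$$

We use this to produce $t>0$ with $F(t)\le f$. Note that

$$f=\tilde\lambda_3+\tfrac12\sum_{k=1,2}(2\tilde\lambda_k-\tilde s),\qquad(2\tilde\lambda_k-\tilde s)^2=\tilde s^2+4\tilde m_k .\tag{3.6}$$

**Suppose $m_3\ge0$.** Then $\tilde m_k\ge m_k\ge0$, so $\tilde\lambda_k\ge\tilde s$ and $2\tilde\lambda_k-\tilde s>0$ for every $k$. Put

$$t=\tfrac12\big(\tilde s+\sqrt{\tilde s^2+4m_3}\big).$$

This is positive, because $\tilde s=\tilde\lambda_3$ when $m_3=0$. It satisfies $t-m_3/t=\tilde s$ and $t\le\tilde\lambda_3$. Comparing (1.6) with (3.6) term by term gives $F(t)\le f$.

**Suppose $m_3<0$.** The ordering of the $c_k$ gives $\tilde m_k\ge\tilde m_3$ for $k=1,2$. By Section 3.1, $\tilde\lambda_k\ge\tilde\lambda_3$, and hence $2\tilde\lambda_k-\tilde s\ge0$ for $k=1,2$. Put $t=\sqrt{c_3}\,\tilde\lambda_3$. Then $t\le\tilde\lambda_3$ and $t-m_3/t=\sqrt{c_3}\,\tilde s$. For $k=1,2$,

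$$(t-m_3/t)^2+4m_k=c_3\tilde s^2+4c_k\tilde m_k\le c_k(\tilde s^2+4\tilde m_k)\le(2\tilde\lambda_k-\tilde s)^2 .$$

Again (3.6) gives $F(t)\le f$.

Together with Result 1 and Section 3.1, this proves the main result.

> **Result 2.** Let $N\ge2$ and let $M$ be any real symmetric $3\times3$ matrix. If $m_3\ne0$, the potential (1.1) has a stable polarised configuration if and only if $f\ge f_c(M)$. If $m_3=0$, the condition is $f>f_c(M)=\sqrt{m_1}+\sqrt{m_2}$. For $f>f_c$, the irreducible ellipsoid (3.2), with $t$ the largest root of $F(t)=f$, is a strict local minimum modulo conjugation.

If $m_3<0$, commuting configurations are also unstable. Indeed, for $Z\neq0$ commuting with all the $X_k$,

$$Q(0,0,Z)=m_3\|Z\|^2<0 .\tag{3.7}$$

Below $f_c$ such a background therefore has no stable static configuration at all. The threshold is a Roche limit for D-particles, and it is the same for every $N$.

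## 3.3 Examples

Let $\kappa>0$. Minimising (1.6) gives the following values.

| $M/\kappa$ | $f_c/\sqrt\kappa$ |
|---|---|
| $(1,1,1)$ | $2\sqrt2$ |
| $(-1,-1,-1)$ | $1$ |
| $(2,-1,-1)$ | $1+\sqrt3$ |
| $(1,1,-2)$ | $4y^{3/2}\approx4.60$, where $4y^3-3y=2$ |

The first value is the bound for the existence of a fuzzy sphere in [3]. In the second case a sphere exists for every $f$, but stability needs $f\ge\sqrt\kappa$.

The last line has the form of the four-dimensional Schwarzschild tidal tensor. With $\kappa=1$ we have $F=t+\sqrt{t^2+8+4/t^2}$. The condition $F'=0$ gives $F=4/t^3$ and the stated cubic for $y=t^{-2}$.

# Chapter 4. The stable states of D-particles

In this chapter we show that for sufficiently large flux the ellipsoids are the only stable states. Define

$$t_1=\begin{cases}\sqrt{m_3/2},&m_3\ge0,\\ \sqrt{2|m_3|},&m_3<0\le m_2,\\ \sqrt{8|m_3|},&m_2<0,\end{cases}\qquad f_1(M)=F(t_1).\tag{4.1}$$

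Assume $f\ge f_1$. When $m_3=0$ we set $f_1=f_c$ and assume $f>f_c$.

Let $\lambda$ be given by the largest root $t$ of $F(t)=f$, so that $t\ge t_1$. In the three cases of (4.1) this means respectively

$$s\ge-\lambda_3,\qquad s\le\tfrac32\lambda_3,\qquad s\le\tfrac98\lambda_3 .\tag{4.2}$$

Put $\nu_k=\lambda_k-s$, which has the sign of $m_k$.

We begin by varying along the residual $W$. This is Phan's variation [6], and it has classical analogues for Yang–Mills fields [8] and for surfaces of constant mean curvature [9]. At Phan's isotropic point its second variation is a negative sum of squares. For unequal masses that argument does not give a sign, and Sections 4.1–4.4 supply the estimates that replace it.

## 4.1 Identities for the residual

Let $X$ be stable. Define

$$K_{ab}=[X_a,W_b],\qquad\omega_k=\|W_k\|^2,\qquad\tau_k=\langle X_k,[W_i,W_j]\rangle,$$

$$u=\langle W_1,[W_2,W_3]\rangle,\qquad\kappa_k=\langle K_{ii},K_{jj}\rangle .$$

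The equation $(H+s)W=0$ and the Jacobi identity give

$$K_{ij}-K_{ji}=\nu_kW_k,\qquad K_{11}+K_{22}+K_{33}=0 .\tag{4.3}$$

We have $\langle K_{ij},W_k\rangle=\tau_i$ and $\langle K_{ji},W_k\rangle=-\tau_j$. Hence

$$\tau_i+\tau_j=\nu_k\omega_k,\qquad\|K_{kk}\|^2=-\kappa_i-\kappa_j .\tag{4.4}$$

The commutator of $\operatorname{ad}X_i$ and $\operatorname{ad}X_j$ is $\operatorname{ad}B_k$, so

$$\langle K_{ij},K_{ji}\rangle=\kappa_k-\langle B_k,[W_i,W_j]\rangle=\kappa_k-u-\lambda_k\tau_k .$$

With (4.3) this gives

$$\|K_{ij}\|^2=\kappa_k-u-\lambda_k\tau_k+\nu_k\tau_i ,\tag{4.5}$$

and the same formula with $i$ and $j$ exchanged. Adding,

$$P_k:=\sum_{b=1}^3\|K_{kb}\|^2=-2u-\lambda_i\tau_i-\lambda_j\tau_j+(\nu_i+\nu_j)\tau_k .\tag{4.6}$$

By (2.6), $LW=2B(W)$. Thus $Q(W)=6u$, and stability gives $u\ge0$.

**Suppose $u=0$.** Since $L\ge0$, we get $LW=0$, so the $W_k$ commute with each other. Then all $\tau_k$ vanish, (4.6) gives $K=0$, and (4.3) gives $\nu_kW_k=0$. Put $Y_k=-W_k/\lambda_k$ and $a_kT_k=X_k-Y_k$. We obtain

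$$X_k=a_kT_k+Y_k,\qquad[T_i,T_j]=T_k,\qquad[Y_a,Y_b]=[Y_a,T_b]=0,\qquad m_kY_k=0 .\tag{4.7}$$

This is the desired form.

**It remains to exclude $u>0$**, which we assume through Section 4.4. Then every $\omega_k$ is positive. Insert the Cauchy–Schwarz bound $\|K_{ij}\|^2\ge\tau_i^2/\omega_k$ in (4.5) and use (4.4). This gives

$$\kappa_k>R_k:=\lambda_k\tau_k-\frac{\tau_i\tau_j}{\omega_k}.$$

On the other hand, (4.4) gives

$$\|\alpha K_{jj}-\beta K_{ii}\|^2=-\alpha^2\kappa_i-\beta^2\kappa_j-(\alpha+\beta)^2\kappa_k .$$

Therefore, for all real $(\alpha,\beta)\ne(0,0)$,

$$\alpha^2R_i+\beta^2R_j+(\alpha+\beta)^2R_k<0 .\tag{4.8}$$

In particular,

$$R_i+R_j<0\quad\text{for every pair.}\tag{4.9}$$

These relations are symmetric under permutations of the axes, so we may relabel when convenient.

## 4.2 No negative mass

Here $\tau_i+\tau_j\ge0$ for every pair, and $s\ge-\lambda_*$ with $\lambda_*=\min_k\lambda_k$. Relabel so that $\tau_1\ge\tau_2\ge\tau_3$. If $\tau_3\le0$, then $\tau_1,\tau_2\ge0$ and $R_1,R_2\ge0$, contrary to (4.9). So all $\tau_k$ are positive.

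With $\eta_k=\tau_i\tau_j/(\tau_i+\tau_j)$,

$$R_k=\lambda_k\tau_k-\nu_k\eta_k=\lambda_k(\tau_k-\eta_k)+s\eta_k .\tag{4.10}$$

Whenever $\tau_k\ge\eta_k$, this gives $R_k\ge\lambda_*(\tau_k-2\eta_k)$. The condition holds for $k=1,2$.

If it also holds for $k=3$, then $\eta_k\le(\tau_i+\tau_j)/4$ gives $\sum R_k\ge0$. This contradicts (4.9).

Otherwise $1/\tau_3>1/\tau_1+1/\tau_2$, and

$$\frac1{\eta_1}>\frac1{\tau_1}+\frac2{\tau_2}\ge\frac9{\tau_1+2\tau_2},\qquad\frac1{\eta_2}>\frac9{2\tau_1+\tau_2}.$$

Hence $\eta_1+\eta_2<(\tau_1+\tau_2)/3$ and $R_1+R_2>0$, again a contradiction.

**Two equal masses.** If $M>0$ has a repeated eigenvalue, it is enough to assume $f\ge f_c$. Only $h=-s>0$ needs treatment, and the $\tau_k$ are positive as before. Relabel so that $\lambda_1=\lambda_2$. The last condition in (2.2) then reduces to

$$2\lambda_1\lambda_3\ge h(\lambda_3+h).\tag{4.11}$$

By (4.8), both $R_1+R_2$ and $R_1+R_2+4R_3$ are negative. By (4.10), they are convex homogeneous functions of $\tau$, symmetric in $\tau_1$ and $\tau_2$. They stay negative if we replace $\tau_1,\tau_2$ by their mean and rescale to $\tau=(1,1,z)$.

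Now $R_1<0$ says $z>z_0=\lambda_1/h$. The other inequality says

$$g(z)=\lambda_1-\frac{\nu_1z}{1+z}+2\lambda_3z-\nu_3<0 .$$

But (4.11) gives $g(z_0)\ge0$, and also $g'(z)\ge2\lambda_3-h^2/\nu_1\ge0$ for $z\ge z_0$. This is a contradiction.

## 4.3 One negative mass

Here $\nu_1,\nu_2\ge0>\nu_3$, $s\le\frac32\lambda_3$ and $|\nu_3|\le\frac12\lambda_3$. Exchange axes 1 and 2 if necessary so that $\tau_1\le\tau_2$, and write $\tau=(-x,-y,z)$. By (4.4),

$$x+y=|\nu_3|\omega_3>0,\qquad z-x=\nu_2\omega_2,\qquad z-y=\nu_1\omega_1 .$$

So $z\ge x\ge y$ and $x>0$. Since $z/\omega_2\ge\nu_2$,

$$R_2\ge-\lambda_2y+\nu_2x\ge-sy .$$

If $y\le0$, then $R_2\ge0$ and $R_3>0$, contrary to (4.9). So $y>0$, and

$$R_3\ge\lambda_3\Big(z-\frac{xy}{2(x+y)}\Big).$$

Suppose $z(x-y)\le xy$. Then $yz\ge x\nu_1\omega_1$, so $R_1\ge-\lambda_1x+\nu_1x=-sx$. Consequently

$$y^2R_1+x^2R_2+(x+y)^2R_3\ge\lambda_3(x+y)\big((x+y)z-2xy\big)\ge0,$$

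contrary to (4.8).

Suppose instead $z(x-y)>xy$. Then $1/y>1/x+1/z\ge2/z$. This gives $y<z/2$ and $xy/(x+y)<z/3$. Hence

$$R_2+R_3>\lambda_3z\big(-\tfrac34+1-\tfrac16\big)>0,$$

contrary to (4.9).

## 4.4 Two or three negative masses

Choose units with $\lambda_3=1$, and write

$$s=1+\epsilon,\qquad\lambda_2=1+r,\qquad\lambda_1=\lambda_2+p .$$

Then $p\ge0$, $0\le r<\epsilon\le\frac18$, $\nu_3=-\epsilon$ and $\nu_2=r-\epsilon$. We use two further kinds of variation.

For $A=(0,W_3,-W_2)$ we have $CA=(K_{11},K_{12},K_{13})$ and $B(A)=([W_2,W_3],0,0)$. By (1.3), (4.4) and (4.6),

$$Q(A)=P_1+2u+2(\lambda_1-f)\tau_1+m_2\omega_3+m_3\omega_2=r(\lambda_2\omega_3-\omega_2).$$

After exchanging axes 2 and 3 if necessary when $r=0$, we have $\omega_2\le(1+r)\omega_3$. It follows that

$$\delta:=\tau_3-\tau_2=\epsilon\omega_3-(\epsilon-r)\omega_2\ge\tfrac78\,r\omega_3 .\tag{4.12}$$

Next, sum $Q(0,0,W_b)$ over $b=1,2,3$. The sum is $P_1+P_2+m_3\sum\omega_k$, so

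$$0\le-4u-(1-2\epsilon)\epsilon\,\omega_3+\big(p(\nu_1-1)-r\big)\omega_1+\big(p(\epsilon-r)-r\big)\omega_2 .$$

If $p\le1-2\epsilon$, then $\nu_1<1$, and $(\epsilon-r)\omega_2\le\epsilon\omega_3$ by (4.12). The right side would then be negative. So $p>1-2\epsilon$, which gives

$$\nu_1>\tfrac58,\qquad\lambda_1/\nu_1<\tfrac{14}5,\qquad\sigma:=\tau_2+\tau_3=\nu_1\omega_1>0 .$$

By (4.4) and (4.5), $\sum_a\|K_{a1}\|^2=-2u+r\delta-s\sigma$. The Cauchy–Schwarz inequality, (4.12) and $\omega_2+\omega_3\le\frac{17}8\omega_3$ then give

$$r\delta-s\sigma>\frac{\tau_2^2}{\omega_3}+\frac{\tau_3^2}{\omega_2}\ge\frac{\delta^2}{\omega_2+\omega_3}\ge\frac7{17}\,r\delta .$$

Thus

$$s\sigma<\tfrac{10}{17}\,r\delta .\tag{4.13}$$

In particular $0<\sigma<\delta/8$, so $\tau_2<0$ and $\tau_3>|\tau_2|$. Also $\tau_1=\nu_2\omega_2-\tau_3<0$ and $|\tau_1|+|\tau_2|=\epsilon\omega_3$. Therefore $R_3\ge\tau_3-\epsilon|\tau_2|>0$.

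By (4.9), $R_1<0$, which means $|\tau_2|\tau_3<\lambda_1|\tau_1|\omega_1$. Using (4.12), (4.13) and $\epsilon/s\le\frac19$,

$$\delta^2-\sigma^2=4|\tau_2|\tau_3<4\,\frac{\lambda_1}{\nu_1}\,\epsilon\omega_3\sigma<4\cdot\frac{14}5\cdot\frac19\cdot\frac{10}{17}\cdot\frac87\,\delta^2=\frac{128}{153}\,\delta^2 .$$

This contradicts $\sigma<\delta/8$.

## 4.5 The list of stable states

We have excluded $u>0$ in every case, so every stable configuration has the form (4.7).

If $M>0$, then $Y=0$, and Result 1 shows that every $T$ gives a stable state. If $m_3<0$, then (3.7) forbids any non-zero traceless matrix commuting with $X$. This forces $Y=0$ and $T$ irreducible.

> **Result 3.** Let $N\ge2$ and $f\ge f_1(M)$, with strict inequality if $m_3=0$. If $M>0$ has a repeated eigenvalue, it suffices that $f\ge f_c(M)$. Take $\lambda$ from (3.2), with $t$ the largest root of $F(t)=f$. Up to conjugation:
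>
> 1. If $m_3<0$, there is exactly one stable configuration, the irreducible fuzzy ellipsoid.
> 2. If $m_3>0$, the stable configurations are exactly the solutions (1.4), one for each partition of $N$.
> 3. If $m_3=0$, every stable configuration is a direct sum of these ellipsoids, each possibly translated along $\ker M$. One-dimensional blocks are allowed.

Setting $M=\frac3{32}f^2\,\mathbb 1$ recovers Phan's classification.

By (2.5), the state (1.4) with irreducible blocks of sizes $N_\alpha$ has energy

$$V=-\frac{s\,\lambda_1\lambda_2\lambda_3}{24}\sum_\alpha N_\alpha(N_\alpha^2-1).$$

For $M>0$, the sign of $s$ is that of $f-\operatorname{tr}\sqrt M$. Above $\operatorname{tr}\sqrt M$ the irreducible ellipsoid has the lowest energy among these states. Below that value the polarised states are metastable.

Results 1 and 2 hold for all $M$. Result 3 covers every flux at which stable polarisation is possible if $m_3=0$, or if $M>0$ has a repeated eigenvalue. In the remaining cases we have not excluded additional stable states in the interval $f_c\le f<f_1$.

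For $M>0$ this interval is narrow. One has

$$F=\frac s2+\frac12\sum\sqrt{s^2+4m_k},\qquad\sqrt{s^2+4m}\ge\frac13|s|+\frac{4\sqrt2}3\sqrt m ,$$

so $f_c\ge\frac{2\sqrt2}3\operatorname{tr}\sqrt M$. Also

$$f_1=\sqrt{m_3/2}+\sum_{k=1,2}\sqrt{m_k+m_3/8}\le\operatorname{tr}\sqrt M .$$

Hence $f_1<1.061\,f_c$. For the Schwarzschild form of Section 3.3, the interval runs from about $4.60\sqrt\kappa$ to $(2+\sqrt{13})\sqrt\kappa\approx5.61\sqrt\kappa$. Whether the classification extends down to $f_c$ for every $M$ remains open.
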